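# The sharp threshold for global existence for the compressible Euler equations with spatially decaying damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isentropic Euler equations with friction coefficient $a(x)=\mu\langle x\rangle^{-\lambda}$ in dimension $n=1,2,3$. We prove that all small, smooth, compactly supported perturbations of the rest state stay smooth forever if and only if $\lambda<1$, or $\lambda=1$ and $\mu>3-n$. The data need be neither symmetric nor irrotational. For $0<\lambda<1$ we also prove that the density converges to an explicit self-similar solution of the Darcy equation.

## 1. Introduction

Consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=-a(x)\rho u,\qquad x\in\mathbb R^n. \tag{1.1}
$$
The pressure $P$ is smooth, $P'>0$, and we normalize $P'(1)=1$. Write
$$\sigma=\rho-1,\qquad m=\rho u,\qquad U=(\sigma,m),\qquad \langle x\rangle=(1+|x|^2)^{1/2}.$$
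Throughout, $R\ge1$ is fixed and $U_0=U(0)$ is smooth and supported in $|x|\le R$. We put $\varepsilon=\|U_0\|_{H^{2n+3}}$.

Without friction, small data can form shocks. Constant friction prevents this. We determine how fast the friction may decay in space and still prevent it.

### Previous results

*Constant damping.* Global existence and diffusive behaviour are classical: see Hsiao–Liu [6], Wang–Yang [21] and Sideris–Thomases–Wang [15].

*Damping $\mu(1+t)^{-\lambda}$.* The threshold is $\lambda=1$, $\mu=3-n$. This is due to Pan [13] for $n=1$, and to Hou–Witt–Yin [4] and Hou–Yin [5] for $n=2,3$. The multidimensional global results in [4, 5] at $\lambda=1$ assume irrotational data.

*Space-dependent damping.* For $n=1$, Geng–Lai–Yuen–Zhou [3] proved blow-up when $a=\mu(1+|x|)^{-\lambda}$ with $\lambda>1$, and Sugiyama [16] treated more general integrable coefficients. Global existence is known in the following cases:

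- integrable perturbations of a positive constant, for $n=1$ [16];
- certain coefficients comparable to $(1+t)^{-\lambda}$, for $n=1$ (Chen–Li–Li–Mei–Zhang [1]; see [17] for later work);
- $b(t)+a(x)$, where $b$ alone already prevents blow-up and $0\le a\in L^1$, for $n=1$ (Sugiyama [17], November 2026);
- positive $a(x_1)$ that are constant outside a bounded interval, for $n=3$ (Tan–Xu–Zhou [18], December 2026).

Each of these global results relies on damping that persists at spatial infinity. I know of no earlier global existence theorem for (1.1), in any dimension, with $a(x)\to0$ as $|x|\to\infty$. Note that a nonconstant $a$ generates vorticity, so the problem cannot be reduced to potential flow.

### New results

**Theorem 1 (the threshold).** *Let $n\in\{1,2,3\}$, $P''(1)\ne-2$, and $a=\mu\langle x\rangle^{-\lambda}$ with $\mu,\lambda>0$. All data with sufficiently small $\varepsilon$ give global smooth solutions if and only if*
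$$\lambda<1,\qquad\text{or}\qquad \lambda=1\ \text{ and }\ \mu>3-n .$$

The condition on $P$ holds for $P=\rho^\gamma/\gamma$ with $\gamma\ge1$. Blow-up for $\lambda>1$ was known for $n=1$ and expected for $n=2,3$. The main new assertions are the entire global existence part and blow-up at $\lambda=1$.

Theorem 1 follows from two more general results. Let $Z$ denote any of the vector fields $\partial_i$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Call $a$ *regular* if $|Z^\alpha a|\le C_\alpha a$ for every product $Z^\alpha$ of these fields.

**Theorem 2 (global existence).** *Let $a$ be smooth, positive and bounded. Assume one of the following:*

1. *$n=1$ and $\liminf_{|x|\to\infty}|x|a(x)>2$;*
2. *$n=2$, $a$ is radial and regular, $\liminf_{|x|\to\infty}|x|a(x)>1$, and $\int a\langle x\rangle^{-2}dx<\infty$;*
3. *$n\ge3$, $a$ is regular, and $a\ge c\langle x\rangle^{-(n-1)/2}$ for some $c>0$.*

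*There is $\varepsilon_0=\varepsilon_0(n,P,a,R)>0$ such that, for $\varepsilon\le\varepsilon_0$, the solution of (1.1) is global and smooth, and $\|U(t)\|_{L^\infty}\to0$ as $t\to\infty$.*

**Theorem 3 (blow-up).** *Let $P''(1)\neq-2$. Let $a=a(r)$ be smooth and radial, with $0\le a\le C/r$ and $|a'|\le C/r^2$. Set*
$$g(t)=\Big(1+\frac tR\Big)^{-(n-1)/2}\exp\Big(-\frac12\int_R^{R+t}a(r)\,dr\Big),$$
*and assume $\int_0^\infty g=\infty$. For all small $\kappa>0$ there are smooth radial data, supported in $|x|\le R$ and of size $O(\kappa)$ in every $C^j$, whose lifespan $T^*$ satisfies $\kappa\int_0^{T^*}g\le1$. In particular, $T^*<\infty$.*

*Proof of Theorem 1.* In the stated range, $\mu\langle x\rangle^{-\lambda}$ satisfies the hypotheses of Theorem 2. If $\lambda=1$, then $g\asymp(1+t)^{-(n-1+\mu)/2}$. If $\lambda>1$, then $g\asymp(1+t)^{-(n-1)/2}$. So Theorem 3 covers all remaining cases. ∎

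For $\lambda=1$ this gives $T^*\le C\kappa^{-2/(3-n-\mu)}$ if $\mu<3-n$, and $T^*\le e^{C/\kappa}$ if $\mu=3-n$.

For $0<\lambda<1$, put $\nu=2-\lambda$ and
$$\psi(t,x)=\frac{\mu|x|^{\nu}}{\nu^2t},\qquad G(t,x)=c_*t^{-n/\nu}e^{-\psi},$$
with $c_*$ chosen so that $\int G\,dx=1$. Then $G$ solves the Darcy equation $G_t=\operatorname{div}(\mu^{-1}|x|^\lambda\nabla G)$.

**Theorem 4 (diffusion phenomenon).** *In Theorem 2, suppose also that $|x|^\lambda a(x)\to\mu>0$ as $|x|\to\infty$, where $0<\lambda<1$. Let $M=\int(\rho_0-1)\,dx$. Then*
$$\lim_{t\to\infty}\int_{\mathbb R^n}\frac{|\rho-1-MG|^2+|\rho u|^2}{G}\,dx=0 .$$
*Consequently $\|\rho-1-MG\|_{L^p}=o\big(t^{-\frac n\nu(1-\frac1p)}\big)$ for $1\le p\le2$.*

### The method and its sources

The starting point is Wakasugi's work [20] on $u_{tt}-\Delta u+a(x)u_t=0$. Time differentiation preserves that equation. The quantity dissipated at one level of differentiation then pays for a stronger time weight at the next level. We carry this hierarchy over to (1.1) and keep track of its constants.

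Rotations supply the decay $|x|^{-(n-1)/2}$, as in Keel–Smith–Sogge [8]. To absorb the nonlinearity into a damping of size $|x|^{-1}$, we therefore need an energy with weight $t^{3-n}$.

- For $n=1$ we climb from $U$ to $U_t$ and $U_{tt}$.
- For $n=2$ we climb from a time primitive of $m$ to $U$.
- For $n=3$ no time weight is needed.

The weight $t^{3-n}$ is admissible when $\mu>3-n$. We also use cross terms of Shizuta–Kawashima type [14]. Commutators with $a$ are handled by induction on the order, as in [18].

Theorem 3 uses Lax's Riccati argument [9]. Theorem 4 combines the exponential weight of [19, 20] with rescaling and compensated compactness, which Marcati–Milani [11] used for the Darcy limit.

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2(\mathbb R^n)$ norm. Constants may depend on $n,P,a,R$. Auxiliary notation is local to each section.

We use the standard local theory [7, 10, 15]. There is a unique smooth solution on a maximal interval $[0,T^*)$, and
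$$\operatorname{supp}U(t)\subset\{|x|\le R+t\}.$$
If $U$ stays bounded in $C^1$ and $\rho$ stays away from $0$, then $T^*=\infty$.

In conservative variables, (1.1) reads
$$\sigma_t+\operatorname{div}m=0,\qquad m_t+\nabla\sigma+am=-\operatorname{div}Q(U), \tag{2.1}$$
where $Q=m\otimes m/\rho+(P(\rho)-P(1)-\sigma)I$ vanishes to second order at $U=0$. Put
$$h(\rho)=\int_1^\rho\frac{P'(r)}r\,dr,\qquad \eta=\frac12\rho|u|^2+\int_1^\rho h,\qquad B=\frac12|u|^2+h .$$
Then $2\eta=|U|^2+O(|U|^3)$, $B=\sigma+O(|U|^2)$, and
$$\eta_t+\operatorname{div}(Bm)+a|m|^2/\rho=0. \tag{2.2}$$

In cases 1 and 2 of Theorem 2, fix $\mu_0$ with $3-n<\mu_0<\liminf|x|a(x)$, and put $k=\mu_0/2$. Choose $t_0>R$ so large that $a(x)\ge\mu_0/(|x|+t_0-R)$ for all $x$. With $\tau=t+t_0$,
$$\tau a\ge\mu_0\quad\text{on }|x|\le R+t. \tag{2.3}$$

## 3. Proof of Theorem 2 for $n=1$

The equations are
$$\sigma_t+m_x=0,\qquad u_t+B_x+au=0. \tag{3.1}$$
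Let $V=(\sigma,u)$ and $Y=(B,m)$. Then $Y=\nabla_V\eta$. Hence, near the origin, $V=K(Y)$ with $K'$ symmetric and $K'(0)=I$. In these variables the nonlinear errors will involve no spatial derivatives.

A subscript $j$ denotes $\partial_t^j$. For $T<T^*$ define
$$D=\|\sqrt a\,m\|^2+\sum_{j=1}^2\big(\tau^2\|\sqrt a\,m_j\|^2+\tau\|Y_j\|^2\big),$$
$$X^2=\sup_{[0,T]}\big(\|Y\|^2+\tau^2\|Y_1\|^2+\tau^2\|Y_2\|^2\big)+\int_0^TD\,dt .$$
Assume that $X$ and $\sup_{[0,T]}\|U\|_\infty$ are below a small fixed constant. We prove that
$$X^2\le C\varepsilon^2+CX^3. \tag{3.2}$$

**Pointwise bounds.** By (3.1),
$$|m_x|\le C|Y_1|,\qquad |Y_x|\le C(|Y|+|Y_1|),\qquad |\partial_xY_1|\le C(|Y_1|+|Y_2|+|Y_1|^2).$$
We apply $\|f\|_\infty^2\le\|f\|\|f_x\|$. For $Y_1$ this gives $\|Y_1\|_\infty^2\le C(X/\tau)^2(1+\|Y_1\|_\infty)$. Therefore
$$\|Y\|_\infty+\|Y_x\|_\infty\le CX,\qquad \|m\|_\infty\le CX\tau^{-1/2},\qquad \|Y_1\|_\infty\le CX\tau^{-1}. \tag{3.3}$$

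For $j=1,2$ it follows that $|V_j-Y_j|\le CX(|Y_1|+|Y_2|)$. Differentiating $u-m=-m\sigma/\rho$ gives the more precise bound
$$|u_j-m_j|\le CX(|m_1|+|m_2|)+C|m|(|Y_1|+|Y_2|).$$
Since $a$ is bounded, (3.3) yields
$$\tau\|\sqrt a\,(u_j-m_j)\|\le CXD^{1/2}. \tag{3.4}$$

**The hierarchy.** Integrating (2.2) gives the bottom level:
$$\sup_{[0,T]}\|Y\|^2+\int_0^T\|\sqrt a\,m\|^2dt\le C\varepsilon^2. \tag{3.5}$$

Let $j\in\{1,2\}$. Differentiate (3.1) $j$ times in $t$, multiply by $Y_j$ and integrate:
$$\int V_{j+1}\cdot Y_j+\int a\,u_jm_j=0 .$$
By the chain rule and the symmetry of $K'$,
$$V_{j+1}\cdot Y_j=\tfrac12\partial_t\big(K'(Y)Y_j\cdot Y_j\big)+O\big(|Y_1|(|Y_1|^2+|Y_2|^2)\big).$$
Put $E_j=\frac12\int K'(Y)Y_j\cdot Y_j$. Using (3.3) and (3.4), we obtain
$$(\tau^2E_j)'+\tau^2\|\sqrt a\,m_j\|^2-\tau\|Y_j\|^2\le CXD. \tag{3.6}$$

Next, $\partial_xm_{j-1}=-\sigma_j$ and (3.1) give the identity
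$$\Big(\tau\int u_jm_{j-1}\Big)'+\tau\int(B_j\sigma_j-u_jm_j)=\int(1-\tau a)\,u_jm_{j-1}. \tag{3.7}$$
Let $F_j=\tau^2E_j+k\tau\int u_jm_{j-1}$. Add $k$ times (3.7) to (3.6), and use (2.3) and (3.4):
$$F_j'+\tau^2\|\sqrt a\,m_j\|^2-(k+1)\tau\|m_j\|^2+(k-1)\tau\|B_j\|^2\le k\tau\|\sqrt a\,m_j\|\|\sqrt a\,m_{j-1}\|+CXD .$$
Since $\mu_0>2$, we have $k>1$ and $k+1<\mu_0$. By (2.3) and Young's inequality,
$$F_j'+c\big(\tau^2\|\sqrt a\,m_j\|^2+\tau\|Y_j\|^2\big)\le C\|\sqrt a\,m_{j-1}\|^2+CXD. \tag{3.8}$$
Moreover,
$$F_j\ge c\tau^2\|Y_j\|^2-C\|m_{j-1}\|^2-CX^3,\qquad |F_j(0)|\le C\varepsilon^2 .$$

Integrate (3.8) for $j=1$, using (3.5). Then integrate it for $j=2$, using the result for $j=1$. This proves (3.2).

By continuity in $T$, (3.2) and (3.3) give $X\le C\varepsilon$ for all $T<T^*$ when $\varepsilon$ is small. Then (3.3) implies $T^*=\infty$ and $\|m(t)\|_\infty\to0$. Finally,
$$\|Y_x\|^2\le C\|Y_1\|^2+C\|\sqrt a\,m\|^2 .$$
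The last term is integrable and Lipschitz in $t$, so it tends to zero. Hence $\|Y\|_\infty^2\le\|Y\|\|Y_x\|\to0$. ∎

**Remark.** The proof also covers the Lagrangian system $v_t=u_x$, $u_t+p(v)_x=-a(x)u$ studied in [16, 17], with $p'(1)=-1$. Take $\sigma=1-v$, $m=u$, $B=p(v)-p(1)$ and $\eta=u^2/2+\int_0^\sigma B$. Then (3.1) holds, and the left side of (3.4) vanishes.

## 4. Proof of Theorem 2 for $n\ge2$

Let $\theta=1$ if $n=2$ and $\theta=0$ if $n\ge3$. When $\theta=0$, all terms carrying a factor $\theta$ are absent, $\tau^\theta=1$, and (2.3) is not used.

The fields $Z$ act on vector fields as Lie derivatives. This differs from the componentwise action by a constant matrix, and it commutes with $\nabla$ and $\operatorname{div}$. We order products $Z^\alpha$ with all translations on the left. Every product is a linear combination of ordered products of no greater length. Write
$$U_\alpha=Z^\alpha U=(\sigma_\alpha,m_\alpha),\qquad |f|_j=\sum_{|\alpha|\le j}|Z^\alpha f|,\qquad N=2n+2 .$$
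Define
$$e^2=\sum_{|\alpha|\le N}\big(\|U_\alpha\|^2+\|\nabla U_\alpha\|^2\big),\qquad d^2=\sum_{|\alpha|\le N}\big(\|\sqrt a\,m_\alpha\|^2+\|\sqrt a\,\nabla U_\alpha\|^2\big),$$
$$X^2=\sup_{[0,T]}\tau^\theta e^2+\int_0^T(\tau^\theta d^2+\theta e^2)\,dt .$$
We assume that $X$ is small and again prove (3.2).

### 4.1. The nonlinear terms

Sobolev's inequality on a ball and on the cylinders $[r,r+1]\times S^{n-1}$, $r\ge1$, gives
$$\langle x\rangle^{(n-1)/2}|f(x)|\le C\big\||f|_n\big\| .$$
By our hypotheses, $\langle x\rangle^{-(n-1)/2}\le C\tau^{\theta/2}a$ on $|x|\le R+t$. Also $|Z^\alpha\sqrt a|\le C\sqrt a$. Applying the Sobolev inequality to $U_\alpha$ and $\sqrt a\,\nabla U_\alpha$, we get
$$|U|_{n+2}\le C\tau^{\theta/2}e\,a\le CXa,\qquad |\nabla U|_{n+2}\le C\tau^{\theta/2}d\,\sqrt a. \tag{4.1}$$
Hence $\mathcal R:=|U|_N|\nabla U|_{n+2}+|U|_{n+2}|\nabla U|_N$ satisfies
$$\|a^{-1/2}\mathcal R\|\le C\tau^{\theta/2}e\,d\le CXd. \tag{4.2}$$

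For $|\alpha|\le N$, (2.1) gives
$$\partial_t\sigma_\alpha+\operatorname{div}m_\alpha=0,\qquad \partial_tm_\alpha+\nabla\sigma_\alpha+am_\alpha=r_\alpha+f_\alpha, \tag{4.3}$$
where $r_\alpha=-[Z^\alpha,a]m$ and $f_\alpha=-Z^\alpha\operatorname{div}Q(U)$. By Leibniz' rule,
$$|r_\alpha|\le Ca\sum_{|\beta|<|\alpha|}|m_\beta|,\qquad |f_\alpha|\le C\mathcal R .$$

Write (2.1) as $U_t+\sum_jA_j(U)\partial_jU+(0,am)=0$. Then $W=\partial_iU_\alpha$ satisfies
$$W_t+\sum_jA_j(U)\partial_jW+(0,a\,\partial_im_\alpha)=O(aL_\alpha+\mathcal R), \tag{4.4}$$
where
$$L_\alpha=|m_\alpha|+\sum_{|\beta|<|\alpha|}(|m_\beta|+|\nabla m_\beta|).$$
To see this, note that the nonlinear terms not kept on the left have the form $Z^\beta(A_j(U)-A_j(0))\,\nabla Z^\gamma U$, with $|\beta|+|\gamma|\le N+1$ and $|\gamma|\le N$.

- If $|\beta|\le N$, the first factor is $O(|U|_{|\beta|})$, and $\min(|\beta|,|\gamma|)\le n+2$.
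- If $|\beta|=N+1$, then $Z^\beta=\partial_iZ^\alpha$ and $\gamma=0$. The first factor is then $O(|\nabla U|_N+|U|_N)$.

In both cases the term is $O(\mathcal R)$.

Put
$$\mathcal A_\alpha=\sup_{[0,T]}\tau^\theta\|U_\alpha\|^2+\int_0^T\big(\tau^\theta\|\sqrt a\,m_\alpha\|^2+\theta\|U_\alpha\|^2\big)dt,$$
$$\mathcal B_\alpha=\sup_{[0,T]}\tau^\theta\|\nabla U_\alpha\|^2+\int_0^T\tau^\theta\|\sqrt a\,\nabla U_\alpha\|^2dt,$$
$$\mathcal L_\alpha=\varepsilon^2+X^3+\sum_{|\beta|<|\alpha|}(\mathcal A_\beta+\mathcal B_\beta).$$
We have $X^2\le C\sum_{|\alpha|\le N}(\mathcal A_\alpha+\mathcal B_\alpha)$, using (2.3) when $n=2$. By induction on $|\alpha|$, (3.2) therefore follows from
$$\mathcal A_\alpha\le C\mathcal L_\alpha,\qquad \mathcal B_\alpha\le C(\mathcal A_\alpha+\mathcal L_\alpha). \tag{4.5}$$

### 4.2. The bound for $\mathcal A_\alpha$

From (4.3),
$$\frac12\frac d{dt}\|U_\alpha\|^2+\|\sqrt a\,m_\alpha\|^2=\int m_\alpha\cdot(r_\alpha+f_\alpha). \tag{4.6}$$
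If $n\ge3$, the bound follows from (4.2) and Young's inequality.

Let $n=2$. If $Z^\alpha=\partial_iZ^\beta$, then $\mathcal A_\alpha\le C\mathcal B_\beta$ by (2.3). Otherwise $Z^\alpha$ is a power of $\Omega_{12}$, possibly the identity, and $r_\alpha=0$ because $a$ is radial. In this case introduce the time primitive
$$w=-\nabla\Delta^{-1}\sigma_\alpha(0)+\int_0^tm_\alpha\,dt',$$
where $\Delta^{-1}$ is the Newtonian potential. Then $w_t=m_\alpha$ and $\operatorname{div}w=-\sigma_\alpha$.

The function $\sigma_\alpha(0)$ is supported in $|x|\le R$ and is $O(\varepsilon)$ in $H^1\subset L^4$. So $|w(0,x)|\le C\varepsilon\langle x\rangle^{-1}$. The integrability hypothesis on $a$ gives $\|\sqrt a\,w(0)\|\le C\varepsilon$.

Set
$$F=\frac\tau2\|U_\alpha\|^2+k\int\Big(w\cdot m_\alpha+\frac a2|w|^2\Big).$$
Since $k<\mu_0$, (2.3) gives $F\asymp\tau\|U_\alpha\|^2+\|\sqrt a\,w\|^2$. By (4.3) and (4.6),
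$$F'+\tau\|\sqrt a\,m_\alpha\|^2-(k+\tfrac12)\|m_\alpha\|^2+(k-\tfrac12)\|\sigma_\alpha\|^2=\int(\tau m_\alpha+kw)\cdot f_\alpha .$$
Since $\mu_0>1$, we have $k>\frac12$ and $k+\frac12<\mu_0$. Hence (2.3) and (4.2) give
$$F'+c\big(\tau\|\sqrt a\,m_\alpha\|^2+\|U_\alpha\|^2\big)\le CX\tau d^2+CF^{1/2}\tau^{1/2}e\,d .$$
By Cauchy–Schwarz, $\int_0^T\tau^{1/2}e\,d\,dt\le X^2$. Thus
$$\sup F+\mathcal A_\alpha\le C\big(\varepsilon^2+X^3+X^2\sup F^{1/2}\big).$$
Young's inequality gives $\mathcal A_\alpha\le C(\varepsilon^2+X^3)$.

### 4.3. The bound for $\mathcal B_\alpha$

The Hessian $S(U)=\nabla_U^2\eta$ satisfies $S(0)=I$, and each $SA_j$ is symmetric [2]. Let
$$E=\frac12\sum_i\int S(U)\partial_iU_\alpha\cdot\partial_iU_\alpha,\qquad \mathcal E=\tau^\theta\|\sqrt a\,L_\alpha\|\,\|\sqrt a\,\nabla U_\alpha\|+X\tau^\theta d^2 .$$
By (2.1) and (4.1), $|U|+|\nabla U|+|U_t|\le CXa$. Multiply (4.4) by $\tau^\theta SW$, integrate by parts, and use (4.2). This gives
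$$(\tau^\theta E)'+\tau^\theta\|\sqrt a\,\nabla m_\alpha\|^2-\frac\theta2\|\nabla U_\alpha\|^2\le C\mathcal E. \tag{4.7}$$

Let $b=\theta k+\delta\tau^\theta a$, where $\delta>0$ is so small that
$$n\delta+\theta(k+\tfrac12)/\mu_0<1 .$$
On $|x|\le R+t$ we have $b+|b_t|+|\nabla b|\le C\tau^\theta a$. From (4.3),
$$
\begin{aligned}
&\frac d{dt}\int b\,m_\alpha\cdot\nabla\sigma_\alpha+\int b\,|\nabla\sigma_\alpha|^2-\int b\,(\operatorname{div}m_\alpha)^2\\
&\quad=\int(\nabla b\cdot m_\alpha)\operatorname{div}m_\alpha+\int\big(b_tm_\alpha+b(r_\alpha+f_\alpha-am_\alpha)\big)\cdot\nabla\sigma_\alpha\le C\mathcal E .
\end{aligned}\tag{4.8}
$$
We have $\|\operatorname{div}m_\alpha\|\le\|\nabla m_\alpha\|$ by Plancherel's theorem, and $(\operatorname{div}m_\alpha)^2\le n|\nabla m_\alpha|^2$ pointwise. Hence
$$\int b\,(\operatorname{div}m_\alpha)^2\le\theta k\|\nabla m_\alpha\|^2+n\delta\tau^\theta\|\sqrt a\,\nabla m_\alpha\|^2 .$$

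Add (4.7) and (4.8). By the choice of $\delta$, together with (2.3) and $k>\frac12$ when $n=2$,
$$\frac d{dt}\Big(\tau^\theta E+\int b\,m_\alpha\cdot\nabla\sigma_\alpha\Big)+c\tau^\theta\|\sqrt a\,\nabla U_\alpha\|^2\le C\mathcal E .$$
The expression in parentheses is at least $c\tau^\theta\|\nabla U_\alpha\|^2-C\tau^\theta\|m_\alpha\|^2$. Apply Young's inequality to $\mathcal E$ and integrate in time. This proves the second bound in (4.5).

### 4.4. Conclusion

We have proved (3.2). By continuity, $X\le C\varepsilon$ for all $T<T^*$ when $\varepsilon$ is small. Then (4.1) gives $T^*=\infty$.

For $n=2$, $\|U\|_\infty\le Ce\to0$. For $n\ge3$, the function $\|\sqrt a\,\nabla U\|^2$ is integrable and Lipschitz in $t$, so it tends to zero. The family $\{U(t)\}$ is bounded in $C^1$ and is $O(\langle x\rangle^{-1})$ uniformly in $t$. It is therefore precompact in the uniform norm. Every limit point as $t\to\infty$ has zero gradient and vanishes at infinity. Hence $\|U(t)\|_\infty\to0$. ∎

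## 5. Proof of Theorem 3

In this section $\tau=R+t$, $c=\sqrt{P'(\rho)}$, and $u$ is the radial velocity. For $n=1$, radial means that $\rho$ is even and the velocity is odd. Radial symmetry is preserved, by uniqueness. Define Riemann invariants $z,w$ by
$$z+w=u,\qquad z-w=\int_1^\rho\frac{\sqrt{P'(s)}}s\,ds .$$
With $L_\pm=\partial_t+(u\pm c)\partial_r$, they satisfy
$$L_+z=-b_+u,\qquad L_-w=-b_-u,\qquad b_\pm=\frac12\Big(a\pm\frac{(n-1)c}r\Big). \tag{5.1}$$
Write $\Lambda(z,w)=u+c$. Then $\Gamma:=\Lambda_z(0,0)=1+P''(1)/2\ne0$. Also $g(0)=1$ and $g'=-b_0g$, where $b_0=\frac12\big(a(\tau)+(n-1)/\tau\big)$.

We first fix a small $\delta\in(0,\frac12)$, and then a large $K$. Choose $\phi\in C_c^\infty((R/2,R))$ with $|\phi|\le1$ and $-\Gamma\phi'(R-\delta)=K$. For $0<\kappa\le\delta$, take
$$z(0)=\kappa\phi,\qquad w(0)=0 .$$
Define $T$ by $\kappa\int_0^Tg=\delta$. We suppose that $T<T^*$ and derive a contradiction. The constants below are independent of $\delta,K,\phi,\kappa$.

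Let $\gamma(t)$ be the $L_+$ characteristic starting at $R-\delta$, and let
$$\mathcal D=\{(t,r):0\le t\le T,\ \gamma(t)\le r\le R+t\}.$$

**Amplitude bounds.** Assume $|z|+|w|\le3\kappa g$ in $\mathcal D$ up to some time. Up to that time, the width of $\mathcal D$ is at most $\delta+C\kappa\int_0^Tg\le C\delta$. For small $\delta$ we then have $r\asymp\tau$ and
$$|b_\pm|\le\frac C\tau,\qquad |b_+-b_0|\le C\Big(\frac\delta{\tau^2}+\frac{\kappa g}\tau\Big),\qquad |L_+z|+|L_-w|\le\frac{C\kappa g}\tau. \tag{5.2}$$

A backward $L_-$ characteristic stays in $\mathcal D$ until it meets $r=R+t$ or $t=0$. This takes time at most $C\delta$, and $w=0$ at the meeting point. Both $g$ and $\tau$ vary by a bounded factor over such a time interval. Therefore
$$|w|\le C\delta\kappa g/\tau. \tag{5.3}$$

Backward $L_+$ characteristics stay in $\mathcal D$, and along them
$$L_+(z/g)=-(b_+-b_0)z/g-b_+w/g .$$
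By (5.2) and (5.3), the time integral of the right side is $O(\delta\kappa)$. So $|z|+|w|\le(1+C\delta)\kappa g\le2\kappa g$ for small $\delta$. By continuity, this bound, (5.2) and (5.3) hold throughout $\mathcal D$.

**The Riccati equation.** Write $S(r,z,w)=b_+u$, with subscripts on $S$ denoting partial derivatives in these three variables. For $y=z_r$, (5.1) gives
$$L_+y=-\Lambda_zy^2-S_zy-S_r-(\Lambda_wy+S_w)\,w_r .$$
To remove $w_r$, set
$$p(z,w)=\int_0^w\frac{\Lambda_w}{2c}\,dw',\qquad q(r,z,w)=\int_0^w\frac{e^pS_w}{2c}\,dw',\qquad \xi=e^py+q .$$
Since $L_+w-2cw_r=L_-w$,
$$L_+\xi=e^p\big(-\Lambda_zy^2-S_zy-S_r+p_zy\,L_+z\big)+(e^pp_wy+q_w)L_-w+q_zL_+z+\Lambda q_r .$$
In $\mathcal D$, the functions $p,p_z,p_w$ are bounded, and
$$S_z=b_++O(\kappa g/\tau),\qquad q_w=O(1/\tau),\qquad |S_r|+|q|+|q_z|+|q_r|\le C\kappa g/\tau^2 .$$
The last bound uses (5.3) and the hypothesis on $a'$.

Substitute $e^py=\xi-q$. Along $\gamma$ we obtain
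$$\xi'=-\widetilde\Gamma\xi^2-(b_0+\beta_1)\xi+\beta_2,$$
where $\widetilde\Gamma=e^{-p}\Lambda_z$ and
$$\widetilde\Gamma/\Gamma\ge\tfrac12,\qquad |\beta_1|\le C(\tau^{-2}+\kappa g/\tau),\qquad |\beta_2|\le C\kappa g\tau^{-2}.$$
In particular, $\int_0^T|\beta_1|\le C$. So $\zeta=-\Gamma\xi\,g^{-1}\exp\int_0^t\beta_1$ satisfies
$$\zeta'\ge c_1g\zeta^2-C_1\kappa\tau^{-2},\qquad \zeta(0)=\kappa K,$$
with constants $c_1,C_1>0$.

Let $\zeta_1=\zeta-C_1\kappa/\tau$ and take $K>C_1/R$. Then $\zeta_1$ is positive and nondecreasing, and $\zeta_1'\ge c_1g\zeta_1^2$. Integrating gives
$$1\ge c_1\zeta_1(0)\int_0^Tg=c_1\delta\,(K-C_1/R).$$
This is false for large $K$. Hence $T^*\le T$, and $\kappa\int_0^{T^*}g\le\delta\le1$. ∎

## 6. Proof of Theorem 4

We use the div–curl lemma of Murat and Tartar [12]. Suppose $v^j\rightharpoonup v$ and $w^j\rightharpoonup w$ in $L^2_{\rm loc}$, and that $\operatorname{div}v^j$ and $\operatorname{curl}w^j$ are precompact in $H^{-1}_{\rm loc}$. Then $v^j\cdot w^j\to v\cdot w$ in distributions.

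Put $a_\infty=\mu|x|^{-\lambda}$ and
$$I(t)=\int\frac{2\eta}G\,dx .$$
Since $\|U(t)\|_\infty\to0$, we have $2\eta=(1+o(1))|U|^2$ uniformly in $x$. Conservation of mass gives
$$\int\frac{|\sigma-MG|^2+|m|^2}G\,dx=\int\frac{|U|^2}G\,dx-M^2 .$$
It therefore suffices to prove $\limsup_{t\to\infty}I(t)\le M^2$.

### 6.1. A weighted energy inequality

By (2.2),
$$I'=\int\Big[\frac{2\eta}t\Big(\frac n\nu-\psi\Big)+2B\,m\cdot\nabla\psi-\frac{2a|m|^2}\rho\Big]\frac{dx}G .$$
We have $|\nabla\psi|^2=a_\infty\psi/t$, and $|\nabla\psi|\le C/t$ on bounded sets. Hence
$$|\nabla\psi|^2/a\le\tfrac{11}{10}\,\psi/t+Ct^{-2}.$$
For large $t$ we also have $B^2\le\frac{11}{10}\cdot2\eta$ and $2/\rho\ge\frac74$. Now use
$$2|B\,m\cdot\nabla\psi|\le\tfrac32a|m|^2+\tfrac23B^2|\nabla\psi|^2/a .$$
Since $\frac23(\frac{11}{10})^2<1$, for large $t$ we obtain
$$I'+c\int\Big(a|m|^2+\frac{\psi\eta}t\Big)\frac{dx}G\le\frac{C_0}tI. \tag{6.1}$$
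In particular, $t^{-C_0}I(t)$ is nonincreasing for large $t$.

### 6.2. A rigidity lemma

**Lemma.** *Suppose $T_j\to\infty$, $I(T_j)>0$ and $I(2T_j)/I(T_j)\to L\ge1$. Then $L=1$ and $M^2/I(T_j)\to1$.*

*Proof.* It suffices to show that every subsequence has a further subsequence with this property.

*Rescaling.* Set
$$\ell_j=T_j^{1/\nu},\qquad \delta_j=\ell_j/T_j\to0,\qquad A_j=I(T_j)^{1/2}\ell_j^{-n},\qquad a^j(y)=\ell_j^\lambda a(\ell_jy).$$
On $\Sigma=(1,2)\times\mathbb R^n$ define
$$(\sigma^j,B^j,Q^j)=\frac{(\sigma,B,Q)}{A_j},\qquad m^j=\frac m{\delta_jA_j},\qquad \eta^j=\frac\eta{A_j^2},\qquad \rho^j=\rho,$$
with the right sides evaluated at $(T_js,\ell_jy)$. Equations (2.1) and (2.2) become
$$\partial_s\sigma^j+\operatorname{div}m^j=0,\qquad \nabla\sigma^j=-a^jm^j-\delta_j^2\partial_sm^j-\operatorname{div}Q^j, \tag{6.2}$$
$$\partial_s\eta^j+\operatorname{div}(B^jm^j)+a^j|m^j|^2/\rho^j=0. \tag{6.3}$$
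We have $c\langle y\rangle^{-\lambda}\le a^j\le C|y|^{-\lambda}$, and $a^j\to a_\infty$ for $y\ne0$. Also
$$I_j(s):=\int\frac{2\eta^j}{G(s,y)}\,dy=\frac{I(T_js)}{I(T_j)} .$$
By (6.1),
$$\sup_{[1,2]}I_j+\iint_\Sigma\frac{a^j|m^j|^2+\psi\eta^j}G\le C. \tag{6.4}$$

*Compactness.* Pass to a subsequence with $\sigma^j\rightharpoonup\bar\sigma$, $m^j\rightharpoonup\bar m$ and $\sqrt{a^j}\,m^j\rightharpoonup\sqrt{a_\infty}\,\bar m$ in $L^2_{\rm loc}(\Sigma)$. Since $\|U(t)\|_\infty\to0$, both $Q^j$ and $B^j-\sigma^j$ tend to zero in $L^2_{\rm loc}$.

Choose $r$ with $n+1<r<2n/\lambda$. Then $\sqrt{a^j}\to\sqrt{a_\infty}$ in $L^r_{\rm loc}$. Hence $a^jm^j\rightharpoonup a_\infty\bar m$ in $L^q_{\rm loc}$, where $1/q=1/2+1/r$. In dimension $n+1$, this space embeds compactly in $H^{-1}_{\rm loc}$. By (6.2), $\nabla\sigma^j$ is therefore precompact in $H^{-1}_{\rm loc}(\Sigma)$.

Apply the div–curl lemma in $(s,y)$ to the fields $(\sigma^j,m^j)$ and $(\sigma^j,0)$. It gives $(\sigma^j)^2\to\bar\sigma^2$ in distributions. Thus $\sigma^j\to\bar\sigma$ strongly in $L^2_{\rm loc}$, and $2\eta^j\to\bar\sigma^2$ in $L^1_{\rm loc}$.

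The term $\psi\eta^j$ in (6.4) controls the spatial tails. Consequently
$$I_j\to J:=\int\frac{\bar\sigma^2}G\,dy\quad\text{in }L^1(1,2).$$
Since $s^{-C_0}I_j(s)$ is nonincreasing,
$$L(s/2)^{C_0}\le J(s)\le s^{C_0}\quad\text{a.e.} \tag{6.5}$$
Cauchy–Schwarz and (6.4) also control the $L^1$ tails of $\sigma^j$. So the constants $\int\sigma^jdy=M/I(T_j)^{1/2}$ converge to a number $\bar M$, and $\int\bar\sigma(s)\,dy=\bar M$ for a.e. $s$.

Pass to the limit in (6.2)–(6.4), using weak lower semicontinuity:
$$\nabla\bar\sigma=-a_\infty\bar m,\qquad \partial_s\bar\sigma^2+2\operatorname{div}(\bar\sigma\bar m)+2a_\infty|\bar m|^2\le0, \tag{6.6}$$
$$\iint_\Sigma\frac{a_\infty|\bar m|^2+(1+\psi)\bar\sigma^2}G<\infty. \tag{6.7}$$

*Rigidity.* Let $v=y/(\nu s)$. Direct calculation gives
$$\nabla G^{-1}=a_\infty v\,G^{-1},\qquad \partial_sG^{-1}=(\operatorname{div}v-a_\infty|v|^2)\,G^{-1}.$$
Test the inequality in (6.6) with the $C^1$ function $G^{-1}$ times a cutoff, and remove the spatial cutoff using (6.7). In distributions on $(1,2)$,
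$$J'\le\int\big[\bar\sigma^2(\operatorname{div}v-a_\infty|v|^2)+2a_\infty\bar\sigma\,v\cdot\bar m-2a_\infty|\bar m|^2\big]\frac{dy}G .$$

For a.e. $s$, we have $\bar\sigma(s)\in H^1_{\rm loc}(\mathbb R^n\setminus\{0\})$. Integrating $\operatorname{div}(v\bar\sigma^2/G)$ gives
$$0=\int\big[\bar\sigma^2(\operatorname{div}v+a_\infty|v|^2)-2a_\infty\bar\sigma\,v\cdot\bar m\big]\frac{dy}G .$$
Here we use cutoffs $\chi$ on annuli near $0$ and $\infty$. Their errors vanish because $|v||\nabla\chi|\le C$ and $\bar\sigma^2/G$ is integrable. Subtracting the two formulas yields
$$J'\le-2\int a_\infty|\bar m-\bar\sigma v|^2\,\frac{dy}G .$$

Thus $J$ is nonincreasing. But (6.5) gives $J(1+)\le1\le L\le J(2-)$. Hence $J\equiv1$, $L=1$ and $\bar m=\bar\sigma v$.

By (6.6), $\nabla(\bar\sigma/G)=0$ in distributions on all of $\Sigma$, including across $y=0$. Therefore $\bar\sigma=\bar MG$, and $\bar M^2=J=1$. ∎

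### 6.3. Conclusion

Fix $b>M^2$. We claim that there are $\vartheta\in(0,1)$ and $T_0$ such that
$$I(2T)\le\max\{\vartheta I(T),\,b\}\qquad\text{for all }T\ge T_0. \tag{6.8}$$

If not, there are $T_j\to\infty$ with $I(2T_j)>\max\{(1-1/j)I(T_j),\,b\}$. By (6.1), $I(T_j)>0$ and the ratios $I(2T_j)/I(T_j)$ are bounded. Along a subsequence they converge to some $L\ge1$. The lemma then gives $M^2/I(2T_j)\to1$. This contradicts $I(2T_j)>b>M^2$.

Iterating (6.8) from $T\in[T_0,2T_0]$ gives $\limsup I\le b$. Letting $b\downarrow M^2$ proves the weighted convergence.

The $L^1$ statement follows by Cauchy–Schwarz, since $\int G=1$. The $L^2$ statement follows from $G\le Ct^{-n/\nu}$. The remaining exponents follow by interpolation. ∎
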